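\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\WPi{W_{\Pi}}
\def\GPi{\Gamma_{\Pi}}
\def\VPi{V_{\Pi}}
\def\WJ{W_{\!J}}
\def\Wmin{W_{\rm min}}
\def\Cmino{C_{\rm min}^\circ}
\def\Gmin{\Gamma_{\rm min}}
\def\Rmin{R_{\rm min}}
\def\dmin{d_{\rm min}}
\def\Wmax{W_{\rm max}}
\def\Cmaxo{C_{\rm max}^\circ}
\def\Gmax{\Gamma_{\rm max}}
\def\Rmax{R_{\rm max}}
\def\dmax{d_{\rm max}}
\def\WOmega{W_{\Omega}}
\def\COmegao{C_{\Omega}^\circ}
\def\GOmega{\Gamma_{\Omega}}
\def\Jperp{J^\perp}
\def\sset{\subseteq}
\def\modd{{m\,\rm odd}}
\def\meven{{m\,\rm even}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Allcock's Bounds for Parabolic Normalizers]{A Short Proof of Allcock's Bounds for Parabolic Normalizers}
\author{Claude}
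\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock bounded the virtual cohomological dimension of the
non-reflection part of the normalizer of a finite parabolic subgroup
of a Coxeter group.  Each component of the subdiagram contributes $0$,
$1$ or $2$ to his bound.  We give a short proof of this theorem and of
its refinement for the maximal reflection part.  A rank inequality
reduces both to connected subdiagrams of spherical diagrams.  Such a
subdiagram has at most three adjacent nodes, and only these need to be
examined.
\end{abstract}

\maketitle

Let $\WJ$ be a finite standard parabolic subgroup of a Coxeter group
$\WPi$.  Its normalizer was determined by Howlett \cite{Ho} when
$\WPi$ is finite, and by Borcherds \cite{Bo} and Brink--Howlett
\cite{BH} in general.  It is built from $\WJ$, a group acting by
reflections on the fixed space of $\WJ$, and the stabilizer of a
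chamber of that group, called the non-reflection part.  Brink
\cite{Br} showed that this last group is free when $J=A_1$, and
Borcherds showed that its virtual cohomological dimension never exceeds
$|J|$.  Allcock \cite{Al} replaced $|J|$ by a sum over the components
of $J$.  His results are theorems~\ref{thm-min}, \ref{thm-Omega}
and~\ref{thm-max} below, and our purpose is to prove them more simply.

The work in \cite{Al} lies in two lemmas about a spherical diagram
containing $J$.  They are proved by taking each type of ambient diagram
in turn and moving the components of $J$ into standard positions.
There are ten families of positions in type $D_n$, and the exceptional
types need their own arguments.  We know of no other proof of these
bounds, although the finite normalizers have since been described in
more detail, again case by case, by Douglass--Pfeiffer--R\"ohrle
\cite{DPR}.  We avoid the enumeration by strengthening each lemma to a
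rank inequality that can be proved one component of $J$ at a time.
For connected $J$ the inequality comes from counting adjacent nodes.

The deduction of the theorems from the lemmas follows \cite{Al} and
uses Borcherds' poset of cells.  The reflection groups on fixed spaces,
and the products of two longest elements that we use to produce
reflections, go back to Howlett; see also \cite[lemma~3.7]{Bo}.  Our
contribution is the reduction to connected $J$ and the count that it
makes possible.

\bigskip
Our notation is that of \cite{Al}.  The Coxeter system $(\WPi,\Pi)$
may have infinite rank.  We identify $\Pi$ with the basis of unit
simple roots in the standard representation $\VPi$, and regard roots as
linear functions on $\VPi^*$.  Let $K\sset\VPi^*$ be the convex set of
points at which all but finitely many positive roots are positive.  In
finite rank this is the open Tits cone.  A \emph{cell} is a maximal
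subset of $K$ on which each root has constant sign ($+$, $0$ or $-$).
We use the following standard facts; see \cite[\S2]{Bo} and
\cite[\S5.13]{Hu}.  The roots vanishing at $x\in K$ form a finite root
system, spanning a positive definite subspace $V_x\sset\VPi$.  The
stabilizer $W_x$ of $x$ is the reflection group of this root system.
An element of $\WPi$ that preserves a cell fixes it pointwise.

We also use the classification of spherical diagrams
\cite[ch.~2]{Hu}, and two facts about a finite reflection group $W$
on a Euclidean space, whose roots we take to be unit vectors.
\begin{enumerate}
\item[(a)] The pointwise stabilizer in $W$ of any set of vectors is
  generated by reflections in roots, and each of its simple systems
  extends to one for $W$.  If $J$ is part of a simple system, then
  $\WJ$ is the pointwise stabilizer of the orthogonal complement of
  $J$.  See \cite[\S\S1.4, 1.12]{Hu}.
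\item[(b)] If $L$ is part of a simple system, then the longest element
  $w_L$ of $W_L$ is an involution sending each $s\in L$ to
  $-\sigma_L(s)$, where $\sigma_L$ is a diagram automorphism of $L$.
  For connected $L$, this automorphism is the unique nontrivial one
  in types $A_{n>1}$, $D_{n\,\rm odd}$, $E_6$ and $I_2(n\ {\rm odd})$,
  and is trivial otherwise.  See \cite[\S2]{Bo}.
\end{enumerate}

Fix a spherical subdiagram $J\sset\Pi$, and let $\Jperp$ be the set of
points of $K$ at which the roots in $J$ vanish.  Let $\Wmin$ be
generated by the reflections of $\WPi$ that fix every root in $J$.
The fixed sets in $\Jperp$ of these reflections are the \emph{mirrors}
of $\Wmin$.  They cut the rest of $\Jperp$ into convex pieces, the
\emph{chambers}; choose one and call it $\Cmino$.  The non-reflection
part $\Gmin$ consists of the elements of $\WPi$ that preserve both $J$
and $\Cmino$.  Those that fix $J$ pointwise form a subgroup
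$\Gmin^\vee$ of finite index.  Writing $\#X$ for the number of
components of $J$ of type $X$, put
$$
\dmin(J)=\#A_1+\#D_{m>4}+\#E_6+\#I_2(5)+2\bigl(\#A_{m>1}+\#D_4\bigr).
$$

\begin{theorem}[Allcock]
\label{thm-min}
There is a contractible simplicial complex of dimension at most
$\dmin(J)$ on which $\Gmin^\vee$ acts freely.  Hence $\Gmin^\vee$ has
cohomological dimension at most $\dmin(J)$.
\end{theorem}

\begin{proof}
Cells are convex and mirrors are unions of cells, so $\Cmino$ is a
union of cells.  Order these by writing $F\leq G$ if each root that is
nonzero on $F$ has the same sign on $G$.  Let $X$ be the simplicial
complex of finite chains in this poset.  It is the barycentric
subdivision of the dual complex of $\Cmino$.

Suppose $x\in\Cmino$.  No reflection in $W_x$ fixes $J$ pointwise,
because $x$ lies on no mirror.  By (a), the pointwise stabilizer of $J$
in $W_x$ is therefore trivial.  An element of $\Gmin^\vee$ that fixes a
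point of $X$ preserves each cell in some chain, so it lies in some such
$W_x$.  Thus the action is free.

The positive roots vanishing at $x$ form a positive system for $W_x$.
Its simple system contains $J$, since no member of $\Pi$ is a positive
combination of other positive roots.  So we may apply
lemma~\ref{lem-min} below to $W_x$ acting on $V_x$.  We have just seen
that the group $\Rmin(W_x,J)$ appearing there is trivial, so
$$
|J|\leq\dim V_x\leq|J|+\dmin(J).
$$
As $\dim V_x$ strictly decreases along an increasing chain of cells,
$X$ has dimension at most $\dmin(J)$.

The contractibility of $X$ is a standard consequence of convexity (cf.\
\cite[lemma~3.3]{Bo}).  Here is an argument valid in any rank.  Choose
a point in each cell and extend linearly to a map $X\to\Cmino$.  It
sends the interior of the simplex $F_0<\dots<F_n$ into $F_n$.  For a
finite subcomplex $Y$, use convexity to extend this map linearly over
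the cone on $Y$.  Only finitely many roots vanish anywhere on the
image, so we can subdivide the cone until each open simplex maps into
a single cell.  Assigning that cell to the simplex preserves order, and
so defines a map from the barycentric subdivision of the subdivided
cone to $X$.  This map carries each simplex of $Y$ into itself, so on
$Y$ it is homotopic to the inclusion.  Therefore every finite
subcomplex is null-homotopic in $X$, and $X$ is contractible by
Whitehead's theorem.
\end{proof}

For the lemma, let $W$ be any finite reflection group on a Euclidean
space $V$, and let $J$ be part of a simple system for $W$.  Write $V^J$
for the orthogonal complement of $J$ in $V$.  Consider the reflections
of $V^J$ that are restrictions of elements of $W$ fixing $J$ pointwise,
and let $\Rmin(W,J)$ be the group they generate.  The rank $\rk$ of a
finite reflection group is the codimension of its fixed space.

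\begin{lemma}
\label{lem-min}
$\rk W\leq|J|+\dmin(J)+\rk\Rmin(W,J)$.
\end{lemma}

\begin{remark}
Lemma~2 of \cite{Al} is the consequence that $\Rmin(W,J)\neq1$
whenever $\rk W>|J|+\dmin(J)$.  Keeping the last term is what allows
induction.
\end{remark}

\begin{proof}
We write $R$ and $d$ for $\Rmin$ and $\dmin$, and induct on the number
of components of $J$.  If $J$ is empty then $R(W,J)=W$.

\smallskip
\emph{Reduction to connected $J$.}  Suppose $J$ is the union of
nonempty orthogonal subsets $J_1$ and $J_2$.  Then $R_1=R(W,J_1)$ is a
finite reflection group on $V^{J_1}$, and it contains the reflections
in the roots of $J_2$.  Each element of $R_1$ is the restriction of
some $w\in W$.  If it fixes $V^J$ pointwise, then (a) gives
$w\in\WJ=W_{J_1}\times W_{J_2}$, and the first factor acts trivially on
$V^{J_1}$.  So the pointwise stabilizer of $V^J$ in $R_1$ is exactly
$W_{J_2}$.  By (a) again, $J_2$ is part of a simple system for $R_1$.
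Induction now gives
\begin{align*}
\rk W&\leq|J_1|+d(J_1)+\rk R_1,\\
\rk R_1&\leq|J_2|+d(J_2)+\rk R(R_1,J_2).
\end{align*}
Each generator of $R(R_1,J_2)$ is a reflection of $V^J$ induced by an
element of $W$ fixing both $J_1$ and $J_2$ pointwise.  So
$R(R_1,J_2)\sset R(W,J)$, and adding the two inequalities proves the
lemma for $J$.

\smallskip
\emph{Connected $J$.}  Extend $J$ to a simple system $I$, which we may
suppose spans $V$.  Let $U\sset V^J$ be the fixed space of $R(W,J)$.
We must show that $\dim U\leq d(J)$.  We use the inner products
$u_s=(u,s)$, for $s\in I$, as coordinates of $u\in V$.

Call $s\in I-J$ a \emph{neighbor} if it is joined to $J$, and let $k$
be the number of neighbors.  If $s\in I-J$ is not a neighbor then the
reflection in $s$ fixes $J$ pointwise, so $u_s=0$ on $U$.  Thus a
vector in $U$ is determined by its coordinates at the neighbors, and
$\dim U\leq k$.  Further relations come from the following observation.
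\begin{enumerate}
\item[$(*)$] \emph{Suppose $M\subset L\sset I$ and $L-M$ is a single
  orbit of $\sigma_L$.  Then $w_Lw_M$ permutes $M$ by
  $\sigma_L\sigma_M$, and acts on $V^M$ as the reflection across the
  hyperplane $\sum_{s\in L-M}u_s=0$.}
\end{enumerate}
The first claim is immediate from (b).  On $V^M$ the element acts as
$w_L$.  The vector $u-w_Lu$ lies in the span of $L$, and its inner
product with $s\in L$ is $u_s+u_{\sigma_L(s)}$.  So the fixed vectors
in $V^M$ form the stated hyperplane, proving $(*)$.  In particular, if
$M=J$ and $\sigma_L$ agrees with $\sigma_J$ on $J$, then the equation
of this hyperplane holds on $U$.

Let $N$ consist of $J$ and its neighbors.  Being a connected spherical
diagram, $N$ is either a path or a three-armed tree of type $D$ or $E$.
Since $J$ is connected, the neighbors are leaves of $N$.  So $k\leq3$.
We now read off the terms of $d(J)$.

\smallskip
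\emph{Type $A_1$.}  Simple roots joined by an edge of odd label are
$W$-equivalent, and these edges form a forest.  So after replacing $J$
by a $W$-image we may suppose that it lies on at most one of them.  If
$s$ is joined to $J$ by an edge of even label then
$\sigma_{J\cup\{s\}}=1$, so $u_s=0$ on $U$.  Hence $\dim U\leq1$.

\emph{Type $A_{m>1}$.}  If $k=3$ then $N$ has type $D$ or $E$ and $J$
contains none of its leaves.  So there are neighbors $s,t$ at the two
ends of $J$, and $L=J\cup\{s,t\}$ has type $A_{m+2}$.  Since $\sigma_L$
and $\sigma_J$ both reverse $J$, we get $u_s+u_t=0$ on $U$.  Hence
$\dim U\leq2$ in any case.

\emph{Type $D_m$.}  Here $J$ contains the three nodes next to the
branch point of $N$.  At least one of them is a leaf of $N$, and at
least two are if $N$ has type $D$.  So $k\leq2$, which suffices for
$D_4$.  If $m>4$ and $k=2$ then $N$ is $E_7$ or $E_8$, and $J$ is
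obtained by deleting the leaves of the two long arms.  In both cases
$J\sset D_6\subset E_7\sset N$.  By $(*)$, $w_{E_7}w_{D_6}$ is a
reflection of $V$ that fixes $D_6$ pointwise.  Its root is orthogonal
to $J$ and lies in the span of $N$, so it gives a nontrivial linear
relation on $U$ between the coordinates at the two neighbors.  Hence
$\dim U\leq1$ when $m>4$.

\emph{Types $E_6$ and $I_2(5)$.}  The only larger connected spherical
diagrams containing these are $E_7,E_8$ and $H_3,H_4$ respectively.  In
each of them $k=1$.

\emph{All other types.}  If $s$ is a neighbor, then the inclusion
$J\subset J\cup\{s\}$ is $B_m\subset B_{m+1}$, $B_3\subset F_4$,
$E_7\subset E_8$ or $H_3\subset H_4$.  All these diagrams have
$\sigma=1$, so $u_s=0$ on $U$.  Hence $U=0$.
\end{proof}

Borcherds allows other choices of the reflection part, and
\cite{Al} formulates them as follows.  Let $\GPi$ be a group of diagram
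automorphisms of $\Pi$.  Take a group $\WOmega$ with
$\Wmin\sset\WOmega\sset\WPi{:}\GPi$, generated by elements that permute
$J$ and act on $\Jperp$ by reflections.  Its mirrors are the fixed sets
in $\Jperp$ of all such elements in $\WOmega$.  Choose a chamber
$\COmegao$, and let $\GOmega^\vee$ consist of the elements of $\WPi$
that preserve $\COmegao$ and fix $J$ pointwise.

\begin{theorem}[Allcock]
\label{thm-Omega}
For every such $\WOmega$, the group $\GOmega^\vee$ acts freely on a
contractible simplicial complex of dimension at most $\dmin(J)$.
\end{theorem}

\begin{proof}
Every mirror of $\Wmin$ is a mirror of $\WOmega$, so we may choose
$\Cmino$ to contain $\COmegao$.  An element of $\GOmega^\vee$ permutes
the chambers of $\Wmin$ and preserves $\COmegao$, so it preserves
$\Cmino$.  Thus $\GOmega^\vee$ is a subgroup of $\Gmin^\vee$, and
theorem~\ref{thm-min} applies.
\end{proof}

A better bound holds for the group $\Wmax$ generated by all the
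elements of $\WPi$ that permute $J$ and act on $\Jperp$ by reflections.
Choose a chamber $\Cmaxo$, and define $\Gmax$ and $\Gmax^\vee$ as we
defined $\Gmin$ and $\Gmin^\vee$.  Put
$$
\dmax(J)=\#D_5+\#A_\modd+2\,\#A_\meven.
$$
For a finite reflection group $W$, define $\Rmax(W,J)$ in the same way
as $\Rmin(W,J)$, but using the elements of $W$ that permute $J$.

\begin{theorem}[Allcock]
\label{thm-max}
The dual complex of $\Cmaxo$ is contractible, has dimension at most
$\dmax(J)$, and is acted on freely by $\Gmax^\vee$.  Hence $\Gmax^\vee$
has cohomological dimension at most $\dmax(J)$.
\end{theorem}

\begin{proof}
All points of a cell have the same stabilizer, so the mirrors of
$\Wmax$ are unions of cells.  Hence $\Cmaxo$ is a convex union of
cells, and it misses the mirrors of $\Wmin$.  Contractibility and
freeness now follow as in theorem~\ref{thm-min}.

Let $x\in\Cmaxo$, and suppose $w\in W_x$ permutes $J$ and acts as a
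reflection on the orthogonal complement of $J$ in $V_x$.  Now $\VPi$ is
the direct sum of $V_x$ and its orthogonal complement, and $w$ is
trivial on the latter.  So $w$ acts as a reflection on $\VPi$ modulo
the span of $J$, and dually on $\Jperp$.  Then $x$ lies on a mirror,
which is impossible.  Thus $\Rmax(W_x,J)=1$, and lemma~\ref{lem-max}
gives $\dim V_x\leq|J|+\dmax(J)$.  This bounds the lengths of chains of
cells as before.
\end{proof}

\begin{remarks}
The consequences drawn in \cite{Al} follow at once.
{\bf (i)} For $J=D_5$ or $A_\modd$, the group $\Gmax^\vee$ acts freely
on a tree.  So it is free, and its index in $\Gmax$ is at most
$|\aut J|\leq2$.
{\bf (ii)} For $J=A_1$ we have $\Gmin=\Gmin^\vee$, so
theorem~\ref{thm-min} contains Brink's theorem.
{\bf (iii)} When $\dmax(J)=0$ the complex is a point, and $\Gmax$ embeds
in $\aut J$.
\end{remarks}

\begin{lemma}
\label{lem-max}
If $J$ is part of a simple system for a finite reflection group $W$,
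then $\rk W\leq|J|+\dmax(J)+\rk\Rmax(W,J)$.
\end{lemma}

\begin{proof}
The reduction to connected $J$ in lemma~\ref{lem-min} applies with
$R=\Rmax$ and $d=\dmax$.  The only change is in the inclusion
$R(R_1,J_2)\sset R(W,J)$, which now holds because an element permuting
$J_1$ and permuting $J_2$ also permutes $J$.

So suppose $J$ is connected, keep the notation of that proof, and let
$U'\sset U$ be the fixed space of $\Rmax(W,J)$.  We need
$\dim U'\leq\dmax(J)$.  For $J=A_1$, $A_\meven$ and $D_5$ we have
$\dmax(J)=\dmin(J)$, so these cases are already done.

For the others, note that every equation supplied by $(*)$ with $M=J$
holds on $U'$.  In particular $u_s=0$ on $U'$ unless $s$ is a neighbor
that is moved by $\sigma_{J\cup\{s\}}$.  By (b), for such a neighbor the
inclusion $J\subset J\cup\{s\}$ is one of
$$
A_m\subset A_{m+1},\qquad
A_\meven\subset D_{m+1},\qquad
D_5\subset E_6,\qquad
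A_1\subset I_2(n\ {\rm odd}).
$$
So $U'=0$ in all the remaining cases except $J=A_m$ with $m\geq3$ odd.
In that case any two such neighbors $s,t$ are joined to ends of $J$ by
simple edges.  Then $L=J\cup\{s,t\}$ has type $A_{m+2}$ or $D_{m+2}$,
according to whether the ends are different or the same.  Since $m+2$
is odd, $\sigma_L$ exchanges $s$ and $t$ in both cases.  (The second
case also appears in the proof of \cite[lemma~5]{Al}.)  So $u_s+u_t=0$
on $U'$.  Any one of these coordinates therefore determines the rest,
and $\dim U'\leq1$.
\end{proof}

The induction explains why the bounds are sums over components.  We
may remove the components of $J$ one after another, each time replacing
the ambient finite group by the reflection group induced on the
orthogonal complement.  The rank drops by the size of the component
plus a loss of at most~$2$, and the bound on the loss depends only on
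the type of that component.  The intermediate groups need not be
reflection subgroups of the original one.  For example, $\Rmax$ has
type $B_{n-4}$ when $J=D_4\subset D_n$ and $n\geq6$.  This is why the
lemmas are stated for all finite reflection groups at once.

\begin{thebibliography}{9}

\bibitem{Al}
D.~Allcock, Normalizers of parabolic subgroups of Coxeter groups,
{\it Algebr. Geom. Topol.} {\bf 12} (2012), 1137--1143.
Numbering as in arXiv:1105.0253.

\bibitem{Bo}
R.~E.~Borcherds, Coxeter groups, Lorentzian lattices, and K3 surfaces,
{\it Internat. Math. Res. Notices} (1998), no.~19, 1011--1031.

\bibitem{Br}
B.~Brink, On centralizers of reflections in Coxeter groups,
{\it Bull. London Math. Soc.} {\bf 28} (1996), 465--470.

\bibitem{BH}
B.~Brink and R.~B.~Howlett, Normalizers of parabolic subgroups in
Coxeter groups, {\it Invent. Math.} {\bf 136} (1999), 323--351.

\bibitem{DPR}
J.~M.~Douglass, G.~Pfeiffer and G.~R\"ohrle, Parabolic normalizers in
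finite Coxeter groups as subdirect products, arXiv:2509.15850.

\bibitem{Ho}
R.~B.~Howlett, Normalizers of parabolic subgroups of reflection groups,
{\it J. London Math. Soc.} (2) {\bf 21} (1980), 62--80.

\bibitem{Hu}
J.~E.~Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge Studies in Advanced Mathematics {\bf 29}, Cambridge
University Press, 1990.

\end{thebibliography}

\end{document}
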